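\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Short proofs for the nilpotency degree and the\\ framed instanton homology of a surface times a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen and Scaduto found the nilpotency degree of $u^2-64$ on the instanton homology of a surface times a circle, and the betti numbers of the corresponding framed instanton homology. We derive both results from Mu\~{n}oz's recursion by short arguments. The first follows from a single three-term congruence. The second follows by solving a first order differential equation, which also gives the ring structure on the invariant part of the cokernel of $u^2-64$.
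\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented surface of genus $g\geqslant 1$, and let $w$ be the line bundle over $\Sigma\times S^1$ dual to the circle factor. Floer's construction \cite{floer} assigns to this pair a relatively $\Z/8$-graded complex vector space $I(\Sigma\times S^1)_w$, on which the class of a point induces an operator $u$ of degree four. It is known from work of Mu\~{n}oz \cite{munoz-ring} and Fr\o yshov \cite{froyshov} that some power of $u^2-64$ vanishes. The exponent is of interest because, by neck stretching, the same power vanishes for every 3-manifold containing a genus $g$ surface on which the bundle has odd degree. Chen and Scaduto determined the best exponent, and our first purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Thm.~1]{cs}}]\label{thm:nilp}
On $I(\Sigma\times S^1)_w$ we have
\[
  \min\big\{n\geqslant 1:\ (u^2-64)^n=0\big\} \;=\; 2\lceil g/2\rceil-1.
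\]
\end{theorem}

The other main result of \cite{cs} concerns Kronheimer and Mrowka's $\Z/4$-graded framed instanton homology $I^\#=I^\#(\Sigma\times S^1)_w$, see \cite{km}. Let $I'$ be the $\Z/4$-graded quotient of $I(\Sigma\times S^1)_w$ by its standard degree four involution. By \cite[Thm.~1.3]{scaduto} these groups fit into an exact sequence
\begin{equation}\label{eq:gysin}
  \cdots\longrightarrow I^\#\longrightarrow I'\xrightarrow{\;u^2-64\;} I'\longrightarrow I^\#\longrightarrow\cdots
\end{equation}
We adopt the conventions of \cite{cs}: the space $I'$ is graded as in Theorem \ref{thm:munoz} below, the map $I^\#\to I'$ has degree one, and the other two maps have degree zero. Let $b_i$ be the dimension of $I^\#$ in degree $i\in\Z/4$, and put
\[
  s_i \;=\; s_i(g) \;=\; \sum_{\substack{0\leqslant k<g\\ k\equiv i\ (\mathrm{mod}\ 4)}}\binom{2g}{k}.
\]

\begin{theorem}[{\cite[Thm.~2]{cs}}]\label{thm:betti}
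Let $\varepsilon\in\{0,1\}$ be the residue of $g$ modulo $2$. Then
\begin{align*}
  b_{\varepsilon}=b_{1+\varepsilon} &= \frac{g+1}{2}\binom{2g}{g}-2^{g-2}\big(1+2^{g-1}\big)-s_{1-\varepsilon},\\
  b_{2+\varepsilon}=b_{3+\varepsilon} &= \frac{g+1}{2}\binom{2g}{g}-2^{g-2}\big(1+3\cdot 2^{g-1}\big)+s_{1-\varepsilon}.
\end{align*}
\end{theorem}

We start from the same gauge theory as \cite{cs}, namely the sequence \eqref{eq:gysin} and Mu\~{n}oz's presentation of the ring $I'$. Everything else that we need is proved here. The invariant part of $I'$ has the form $\C[\alpha,\beta,\gamma]/J_g$, with $u$ acting as $\beta$. For Theorem \ref{thm:nilp} we show that
\[
  (\beta^2-64)^n\;\equiv\;\kappa_n\gamma^n \pmod{J_{n+1}},
\]
where $\kappa_n$ counts, with positive weights, the walks of $n$ unit steps from $0$ to $0$ on the non-negative integers. Such walks exist exactly when $n$ is even. This gives the upper and lower bounds together, and accounts for the dependence of the answer on the parity of $g$.

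For Theorem \ref{thm:betti} we set $\beta=\pm 8$. In a suitable basis of Laurent polynomials in a variable $x$, Mu\~{n}oz's recursion then becomes the differential equation of the function
\[
  x^a\exp\big(c\,(x^2-x^{-2})/4\big),
\]
where $a$ and $c$ are linear in $\alpha$ and $\gamma$. The relations in $J_g$ require this function to be a Laurent polynomial of bounded degree. This forces $a$ to be an integer and a specific power of $c$ to vanish, and so describes the cokernel of $u^2-64$.

\bigskip
\noindent\textbf{Further discussion.} In \cite{cs} the two bounds of Theorem \ref{thm:nilp} are obtained by separate double inductions, which follow the exponents of $\beta+8$ and $\beta-8$ through the recursion. The idea of proving the lower bound by reaching a positive multiple of $\gamma^{g-1}$ is theirs. What we add is a filtration that absorbs all the error terms, so that only one congruence needs checking. The bound $(u^2-64)^g=0$ can also be read off from Mu\~{n}oz's earlier study of the local summands of his ring \cite[Lemma~3.2]{munoz-higher}.

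The original proof of Theorem \ref{thm:betti} distinguishes four cases, according to the sign of $\beta$ and the parity of $g$. It uses Mu\~{n}oz's list of eigenvalues, recursively constructed units, and Gr\"{o}bner bases. We keep its first step, the specialization to $\beta=\pm 8$, and replace the rest. Generating functions are a standard tool for the undeformed recursion, see Zagier \cite{zagier} and Siebert and Tian \cite{st}, and our differential equation is modelled on theirs. We know of no proof of either theorem besides that in \cite{cs}. The surgery computation of Li and Ye \cite{li-ye} for circle bundles requires a non-zero Euler number.

\bigskip
\noindent\textbf{Outline.} Section \ref{sec:ring} states Mu\~{n}oz's presentation and derives the basic properties of the ideals $J_g$. Sections \ref{sec:nilp} and \ref{sec:framed}, which are independent of each other, contain the proofs of Theorems \ref{thm:nilp} and \ref{thm:betti}.

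\section{The instanton homology ring}\label{sec:ring}

Let $R=\C[\alpha,\beta,\gamma]$, and write
\[
  \beta_\pm=\beta\pm 8,\qquad \beta_k=\beta+(-1)^k8,\qquad \delta=\beta_+\beta_-=\beta^2-64.
\]
Define $z_k\in R$ by $z_k=0$ for $k<0$, $z_0=1$, and
\begin{equation}\label{eq:rec}
  (k+1)z_{k+1}\;=\;\alpha z_k+k\beta_kz_{k-1}+2\gamma z_{k-2}\qquad(k\geqslant 0).
\end{equation}
The polynomial called $\zeta_k$ in \cite{munoz-ring,cs} is $k!\,z_k$. For $n\geqslant 0$ let $J_n=(z_n,z_{n+1},z_{n+2})$.

\begin{theorem}[{\cite[Thm.~16 and proof of Prop.~20]{munoz-ring}}]\label{thm:munoz}
There is an isomorphism
\[
  I'\;\cong\;\bigoplus_{k=0}^{g}\Lambda_0^k\otimes R/J_{g-k}
\]
under which $u$ is multiplication by $\beta$. Here $\Lambda_0^k$ is the primitive part of $\Lambda^kH^1(\Sigma;\C)$, which has dimension $\binom{2g}{k}-\binom{2g}{k-2}$. The degrees modulo $4$ of $\Lambda^k_0,\alpha,\beta,\gamma$ are $3k,2,0,2$.
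\end{theorem}

From \eqref{eq:rec} with $k=0,1,2$ we see that $J_1$ is the maximal ideal
\[
  \m\;=\;(\alpha,\beta_-,\gamma).
\]
The next lemma is also due to Mu\~{n}oz \cite[Cor.~15, Cor.~18]{munoz-ring}. We include a direct proof.

\begin{lemma}\label{lem:basic}
For all $n\geqslant 0$:
\begin{itemize}
\item[\emph{(i)}] $\gamma J_n\subset J_{n+1}\subset J_n$. In particular $J_n$ contains $\gamma^n$ and every $z_k$ with $k\geqslant n$.
\item[\emph{(ii)}] $\gamma^n\notin J_{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $k=n+2$ of \eqref{eq:rec} shows that $J_{n+1}=(z_{n+1},z_{n+2},\gamma z_n)$, which gives (i).

Let a bar denote reduction to $R/(\gamma)=\C[\alpha,\beta]$. Then $\bar z_k$ and $\bar z_{k+1}$ have no common prime factor. Indeed, by \eqref{eq:rec} such a factor divides $\beta_k\bar z_{k-1}$. It is not $\beta_k$, since the leading term of $\bar z_k$ in $\alpha$ is $\alpha^k/k!$. So it divides $\bar z_{k-1}$, and by descent it divides $\bar z_0=1$.

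Now suppose $\gamma f=Az_{n+1}+Bz_{n+2}+C\gamma z_n$. By coprimality, $(\bar A,\bar B)$ is a multiple of $(\bar z_{n+2},-\bar z_{n+1})$. After subtracting that multiple of $(z_{n+2},-z_{n+1})$ from $(A,B)$, we may assume that $\gamma$ divides $A$ and $B$. Cancelling $\gamma$ gives $f\in J_n$. Thus $\gamma^n\in J_{n+1}$ would imply $1\in J_1=\m$, which is false.
\end{proof}

\section{The nilpotency degree}\label{sec:nilp}

This section contains the proof of Theorem \ref{thm:nilp}. We follow the powers of $\delta$ through the ideals
\[
  F_n\;=\;\sum_{i=0}^{n}\gamma^{n-i}J_{2i}\qquad(n\geqslant 0),
\]
computing $\delta^n$ only modulo $\m F_n$. Clearly $\gamma F_n\subset F_{n+1}$. Lemma \ref{lem:basic}(i) gives $\gamma^{n-i}J_{2i}\subset J_{n+i}$ and $\gamma^n\m\subset J_{n+1}$, and therefore
\begin{equation}\label{eq:negligible}
  \gamma^{n-i}J_{2i}\subset J_{n+1}\quad(1\leqslant i\leqslant n),\qquad\qquad \m F_n\subset J_{n+1}.
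\end{equation}

\begin{lemma}\label{lem:step}
For $i\geqslant 0$ we have $\delta J_{2i}\subset F_{i+1}$ and
\begin{equation}\label{eq:step}
  \delta z_{2i}\;\equiv\;p_i\,z_{2i+2}+q_i\,\gamma^2z_{2i-2}\pmod{\m F_{i+1}},
\end{equation}
where $p_i=\frac{32(i+1)}{2i+1}$, $q_0=0$, and $q_i=\frac{2}{i(2i+1)}$ for $i\geqslant 1$.
\end{lemma}

\begin{proof}
All congruences are modulo $\m F_{i+1}$. If $f\in F_{i+1}$, then $\alpha f\equiv\gamma f\equiv 0$ and $\beta_+f\equiv 16f$. We apply this to the elements
\[
  z_{2i+2},\qquad \gamma z_{2i},\qquad \gamma z_{2i+1},\qquad \beta_+z_{2i+1}.
\]
The first three lie in $F_{i+1}$ by definition, and the last by \eqref{eq:rec} with $k=2i+2$. Multiplying the case $k=2i+1$ of \eqref{eq:rec} by $\beta_+$, we get
\begin{align*}
  (2i+1)\,\delta z_{2i}&\;=\;(2i+2)\beta_+z_{2i+2}-\alpha\beta_+z_{2i+1}-2\gamma\beta_+z_{2i-1}\\
  &\;\equiv\;32(i+1)z_{2i+2}-2\gamma\beta_+z_{2i-1}.
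\end{align*}
For $i=0$ this is \eqref{eq:step}. For $i\geqslant 1$, observe that $16\gamma z_{2i+1}\equiv\beta_+(\gamma z_{2i+1})=\gamma(\beta_+z_{2i+1})\equiv 0$. Hence the case $k=2i$ of \eqref{eq:rec}, multiplied by $\gamma$, reads
\[
  2i\,\gamma\beta_+z_{2i-1}\;=\;(2i+1)\gamma z_{2i+1}-\alpha\gamma z_{2i}-2\gamma^2z_{2i-2}\;\equiv\;-2\gamma^2z_{2i-2},
\]
and \eqref{eq:step} follows. Its right side lies in $F_{i+1}$, so $\delta z_{2i}\in F_{i+1}$. As $F_{i+1}$ also contains $\beta_+z_{2i+1}$ and $z_{2i+2}$, it contains $\delta J_{2i}$.
\end{proof}

Consider walks on $\{0,1,2,\dots\}$ with steps $\pm1$. Give the step $i\to i+1$ the weight $p_i$, the step $i\to i-1$ the weight $q_i$, and a walk the product of the weights of its steps. Let $\kappa_{n,i}$ be the total weight of the $n$-step walks from $0$ to $i$, and put $\kappa_n=\kappa_{n,0}$. Every walk has positive weight, so $\kappa_n>0$ for $n$ even and $\kappa_n=0$ for $n$ odd.

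\begin{prop}\label{prop:power}
For $n\geqslant 0$ we have $\delta^n\equiv\kappa_n\gamma^n$ modulo $J_{n+1}$. Consequently $\delta^n\in J_{n+1}$ if and only if $n$ is odd.
\end{prop}

\begin{proof}
We claim that
\[
  \delta^n\;\equiv\;\sum_{i=0}^{n}\kappa_{n,i}\,\gamma^{n-i}z_{2i}\pmod{\m F_n}.
\]
This is trivial for $n=0$. Lemma \ref{lem:step} gives $\delta F_n\subset F_{n+1}$, so multiplying the claim for $n$ by $\delta$ yields a congruence modulo $\m F_{n+1}$. We may substitute \eqref{eq:step} into it, because $\gamma^{n-i}\m F_{i+1}\subset\m F_{n+1}$. The result is the claim for $n+1$, the two terms of \eqref{eq:step} being the two ways to extend a walk ending at $i$.

By \eqref{eq:negligible} the claim holds modulo $J_{n+1}$, where only the term $i=0$ survives. The last assertion follows from Lemma \ref{lem:basic}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
The operator $u^2-64$ preserves each homogeneous summand of $I(\Sigma\times S^1)_w$, and these project isomorphically onto the homogeneous summands of $I'$. So we may work in $I'$. By Theorem \ref{thm:munoz} and the inclusions $J_g\subset J_{g-k}$, we have $(u^2-64)^n=0$ exactly when $\delta^n\in J_g$.

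The number $n=2\lceil g/2\rceil-1$ is odd and satisfies $n\leqslant g\leqslant n+1$, so that $J_{n+1}\subset J_g\subset J_n$. Proposition \ref{prop:power} gives $\delta^n\in J_{n+1}$ and $\delta^{n-1}\notin J_n$. Hence $\delta^n\in J_g$ and $\delta^{n-1}\notin J_g$.
\end{proof}

Although we do not need them, the constants $\kappa_n$ are easily identified. Since $p_iq_{i+1}=64/\big((2i+1)(2i+3)\big)$, the continued fraction that enumerates weighted walks \cite{flajolet} is here Lambert's continued fraction for the tangent, and $\sum_n\kappa_ny^n=\tan(8y)/(8y)$. A continued fraction for the Euler numbers plays a comparable part in Street's work on parabolic bundles \cite{street}.

\section{Computing the framed instanton homology}\label{sec:framed}

We turn to Theorem \ref{thm:betti}. In view of \eqref{eq:gysin} and Theorem \ref{thm:munoz}, it is a statement about the graded dimensions of the rings
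\[
  Q_n\;=\;R/(J_n,\delta)\;=\;R/(J_n,\beta-8)\,\oplus\,R/(J_n,\beta+8).
\]
We first determine these rings, and then add up their contributions.

\subsection{The cokernel of $\beta^2-64$}

Fix $n\geqslant 1$ and a sign $\eta=\pm1$, and set $\beta=8\eta$, so that $R$ becomes $\C[\alpha,\gamma]$. Let $\lambda=4\sqrt{-1}$ if $\eta=1$, and $\lambda=4$ if $\eta=-1$. Then $\beta_k=-\lambda^2$ when $(-1)^k=\eta$, and $\beta_k=0$ otherwise. We use the coordinates
\[
  a=\alpha/\lambda-\gamma/\lambda^3,\qquad c=\gamma/\lambda^3 .
\]

In $\C[x,x^{-1}]$ put $S=\frac12(x-x^{-1})$ and $C=\frac12(x+x^{-1})$, and let $D=x\,d/dx$. We have the usual hyperbolic identities
\[
  DS=C,\qquad DC=S,\qquad C^2=1+S^2,\qquad D(SC)=1+2S^2.
\]
Every Laurent polynomial is uniquely of the form $U(S)+W(S)\,C$ with $U$ and $W$ polynomials. We call $\max(\deg U,\deg W)$ its \emph{height}. Let $V$ be the space of Laurent polynomials $f$ of height less than $n$ such that $f(-x)=\eta f(x)$.

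\begin{lemma}\label{lem:ode}
Let $A$ be a quotient ring of $\C[\alpha,\gamma]$. Then $J_n$ maps to zero in $A$ if and only if some $f\in A\otimes V$ satisfies
\begin{equation}\label{eq:ode}
  Df\;=\;\big(a+c\,D(SC)\big)f,\qquad f(1)=1.
\end{equation}
\end{lemma}

\begin{proof}
For $k\geqslant 0$ let $v_k=(S/\lambda)^k$ if $(-1)^k=\eta$, and $v_k=(S/\lambda)^kC$ otherwise. These are linearly independent. Since $S$ and $C$ are odd functions of $x$, the elements $v_0,\dots,v_{n-1}$ form a basis of $V$. The formulae $D(S^k)=kS^{k-1}C$ and $D(S^kC)=kS^{k-1}+(k+1)S^{k+1}$ give
\[
  \lambda Dv_k=kv_{k-1}-(k+1)\beta_{k+1}v_{k+1},\qquad\text{while}\qquad
  \lambda\big(a+c\,D(SC)\big)v_k=\alpha v_k+2\gamma v_{k+2}.
\]
So a finite sum $f=\sum f_kv_k$ with $f_k\in A$ satisfies \eqref{eq:ode} if and only if $f_0=1$ and
\[
  (k+1)f_{k+1}-k\beta_kf_{k-1}\;=\;\alpha f_k+2\gamma f_{k-2}\qquad(k\geqslant 0),
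\]
where $f_{-1}=f_{-2}=0$. This is the recursion \eqref{eq:rec}, and it says that $f_k$ is the image of $z_k$. Hence there is a solution in $A\otimes V$ exactly when $z_k$ vanishes in $A$ for all $k\geqslant n$.
\end{proof}

We expect the solutions to be the functions $x^r\exp(cSC)$, so we record the height $h(r,j)$ of $x^r(SC)^j$ for $r\in\Z$ and $j\geqslant 0$:
\begin{equation}\label{eq:height}
  h(r,j)\;=\;\begin{cases}2j-1&\text{if $r=0$ and $j$ is odd},\\ |r|+2j&\text{otherwise.}\end{cases}
\end{equation}
For $r=0$ this is immediate from $C^2=1+S^2$. For $r\neq0$, expanding $x^r=(C\pm S)^{|r|}$ gives $\deg U=|r|$ and $\deg W=|r|-1$. Each multiplication by $SC$ replaces $(U,W)$ by $(S(1+S^2)W,\,SU)$, and so raises both degrees by two. Note that $h(r,j)$ increases with $j$.

\begin{prop}\label{prop:coker}
Let $m_r$ be the number of integers $j\geqslant0$ with $h(r,j)<n$. Then
\[
  R/(J_n,\beta-8\eta)\;\cong\;\bigoplus_{r\in\Z,\ (-1)^r=\eta}\C[a,c]/(a-r,\,c^{m_r})
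\]
as algebras over $\C[a,c]=\C[\alpha,\gamma]$.
\end{prop}

\begin{proof}
Let $A$ be any quotient of $\C[a,c]$ in which $c$ is nilpotent. Then $\exp(cSC)$ is a unit of $A[x,x^{-1}]$, so each $f$ in this ring is uniquely of the form $\exp(cSC)\sum_re_rx^r$, with finitely many non-zero $e_r\in A$. In these terms \eqref{eq:ode} becomes
\begin{equation}\label{eq:idem}
  (a-r)e_r=0\quad\text{for all }r\in\Z,\qquad\sum_re_r=1.
\end{equation}

First take for $A$ the ring $Q=R/(J_n,\beta-8\eta)$, in which $c^n=0$. By Lemma \ref{lem:ode}, the system \eqref{eq:idem} has a solution. The product of $a-r$ over those $r$ with $e_r\neq0$ annihilates $\sum e_r=1$, and so is zero. The Chinese remainder theorem gives $Q=\bigoplus_{r\in\Z}Q/(a-r)$. Each summand is a quotient of $\C[c]/(c^n)$, so it remains to find its dimension.

The dimension of $Q/(a-r)$ exceeds $j$ if and only if $J_n$ maps to zero in $A=\C[a,c]/(a-r,c^{j+1})$. Over this ring the only solution of \eqref{eq:idem} has $e_r=1$ and all other coefficients zero. Thus the only solution of \eqref{eq:ode} is
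\[
  f\;=\;\sum_{i=0}^{j}\frac{c^i}{i!}\,x^r(SC)^i .
\]
It lies in $A\otimes V$ exactly when $x^r(SC)^i\in V$ for all $i\leqslant j$, that is, when $(-1)^r=\eta$ and $h(r,j)<n$. Lemma \ref{lem:ode} now completes the proof.
\end{proof}

The ring $Q_n$ is concentrated in degrees $0$ and $2$. In what follows $[n\equiv i]$ stands for $1$ if $n\equiv i \pmod 4$, and for $0$ otherwise.

\begin{corollary}\label{cor:dims}
The dimensions $d_0$ and $d_2$ of $Q_n$ in degrees $0$ and $2$ satisfy
\[
  d_0+d_2\;=\;\tfrac12n(n+1)+[n\equiv2],\qquad\qquad d_0-d_2\;=\;[n\equiv1].
\]
\end{corollary}

\begin{proof}
Taking both signs $\eta$ in Proposition \ref{prop:coker}, we see that $d_0+d_2$ is the number of pairs $(r,j)$ with $h(r,j)<n$. There are $\ell+1$ pairs with $|r|+2j=\ell$, hence $\frac12n(n+1)$ with $|r|+2j<n$. By \eqref{eq:height} the only further pair is $(0,n/2)$, which occurs when $n/2$ is an odd integer.

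The difference $d_0-d_2$ is the trace of the involution $(a,c)\mapsto(-a,-c)$. This interchanges the summands indexed by $r$ and $-r$, so its trace is $\sum_{j<m_0}(-1)^j$. The heights $h(0,j)$ are $0,1,4,5,8,9,\dots$, so $m_0$ is odd exactly when $n\equiv1\pmod4$.
\end{proof}

\subsection{Summing the betti numbers}

Let $P_t\in\Z[t]/(t^4-1)$ denote the graded dimension of a $\Z/4$-graded vector space, and put $N=1+t+t^2+t^3$. We set $Q_{-1}=Q_0=0$, for which the formulae of Corollary \ref{cor:dims} still hold.

\begin{proof}[Proof of Theorem \ref{thm:betti}]
Since $u^2-64$ has degree zero, its kernel and cokernel on $I'$ have the same graded dimension. So \eqref{eq:gysin} and Theorem \ref{thm:munoz} give
\[
  P_t(I^\#)\;=\;(1+t^{-1})\sum_{k=0}^{g}\left(\binom{2g}{k}-\binom{2g}{k-2}\right)t^{-k}P_t(Q_{g-k}).
\]
Collecting the terms with the same binomial coefficient, we obtain
\[
  t^gP_t(I^\#)\;=\;\sum_{k=0}^{g-1}\binom{2g}{k}E_{g-k},\qquad E_n=(1+t^{-1})\,t^n\big(P_t(Q_n)-t^2P_t(Q_{n-2})\big).
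\]
By Corollary \ref{cor:dims}, the coefficients of $1$ and $t^2$ in $P_t(Q_n)-t^2P_t(Q_{n-2})$ have sum $2n-1+[n\equiv2]-[n\equiv0]$ and difference $[n\equiv1]+[n\equiv3]$. They are therefore $(n,n-1)$ for $n$ odd, $(n,n)$ for $n\equiv2$, and $(n-1,n-1)$ for $n\equiv0$. In other words,
\[
  E_n\;=\;\big(n-[n\equiv0]\big)N-[n\equiv3]\,(1+t)-[n\equiv1]\,(t^2+t^3).
\]
With $M=\sum_{k<g}(g-k)\binom{2g}{k}$, this yields
\[
  t^gP_t(I^\#)\;=\;(M-s_g)N-s_{g+1}(1+t)-s_{g-1}(t^2+t^3).
\]
Modulo $4$ we have $g\equiv-\varepsilon$ or $g\equiv2-\varepsilon$, and in either case we read off
\begin{equation}\label{eq:betti}
  b_\varepsilon=b_{1+\varepsilon}=M-s_g-s_{1-\varepsilon},\qquad\quad b_{2+\varepsilon}=b_{3+\varepsilon}=M-s_g-s_{3-\varepsilon}.
\end{equation}
Finally, we have the identities
\[
  M=\frac g2\binom{2g}{g},\qquad 2s_g+\binom{2g}{g}=2^{2g-2}+2^{g-1},\qquad 2(s_{1-\varepsilon}+s_{3-\varepsilon})=2^{2g-1}.
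\]
The first telescopes, because $(g-k)\binom{2g}{k}=g\binom{2g-1}{k}-g\binom{2g-1}{k-1}$. By the symmetry $k\mapsto2g-k$, the left side of the second is the sum of $\binom{2g}{k}$ over all $k\equiv g\pmod4$, which is the average of $y^{-g}(1+y)^{2g}=(2+y+y^{-1})^g$ over the fourth roots of unity. By the same symmetry, the left side of the third is the sum of $\binom{2g}{k}$ over all $k\not\equiv g\pmod2$. Substituting the three identities into \eqref{eq:betti} gives the stated formulae.
\end{proof}

\end{document}
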